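\documentclass[12pt]{article}

\usepackage[tbtags]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\by}{\mathbf y}

\makeatletter
\renewcommand{\subsubsection}{\@startsection
{subsubsection}{3}{0mm}{\baselineskip}{-0.5\baselineskip}
{\normalfont\normalsize\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Polynomial-time approximation of Jack polynomials and of
Itzykson--Zuber integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jack polynomials, and the Harish-Chandra--Itzykson--Zuber integrals that are
built from them, are given by determinants at the coupling $\beta=1$. It is
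shown that for every $\beta\ge1$ both can be approximated to any relative
accuracy in randomized polynomial time, the former at non-negative arguments
and the latter at real arguments. The strings of Dunkl operators that create
the Jack polynomials are converted into averages over interlacing patterns,
and the weight of these patterns is proved to be log-concave. The quaternionic
case $\beta=2$ is covered. The real case $\beta=1/2$ is not.
\end{abstract}

\section{Introduction}

The Jack polynomials with parameter $1/\beta$ describe the excited states of
the Calogero--Sutherland model with coupling $\beta$. For $\beta=1/2,1,2$ they
are the zonal polynomials of real, complex and quaternionic matrices. Their
generating function is then the Harish-Chandra--Itzykson--Zuber (HCIZ)
integral over $O(N)$, $U(N)$ or $Sp(N)$, which governs for instance the
eigenvalues of a Wishart matrix with general covariance \cite{James}. Whether
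these functions can be evaluated efficiently is an old question.

At $\beta=1$ they can, because they are determinants \cite{IZ,LVi}, and the
associated matrix ensemble can also be sampled in polynomial time \cite{LMV}.
No substitute for the determinant has been found at other couplings
\cite{BE,BBP}. The algorithms of Demmel and Koev \cite{DK} and of Koev and
Edelman \cite{KE} run through all smaller partitions, and their cost in degree
$n$ is of order $\exp(c\sqrt n)$. For integer $\beta$ the HCIZ integral is an
elementary function, but the known expression has $N!$ terms \cite{BE}. In the
limit $\beta=0$ the Jack polynomials become the monomial symmetric
polynomials. These are hard to compute exactly \cite{CLS,BCDJ}, but they are
permanents and can therefore be approximated at non-negative arguments
\cite{JSV}. To our knowledge, no polynomial-time approximation scheme was known
for any $\beta$ with $1<\beta<\infty$.

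We shall give one for all of these couplings. Its running time is polynomial in
the number of variables, in the reciprocal of the relative error, and in the
number of \emph{digits} of the partition, of the arguments and of $\beta$.
Lapointe and Vinet \cite{LV} showed that a Jack
polynomial is a string of creation operators applied to the constant $1$. We
show that the product of shifted Dunkl operators from which they build their
creation operators acts on the Cauchy kernel as an average over Gamma
variables. The string thereby becomes a known positive integral of dimension
$N(N-1)/2$, and our main observation is that its integrand is log-concave.

This settles the question on the half-line $\beta\ge1$ only. For $0<\beta<1$,
and in particular for the real zonal polynomials, log-concavity fails and we
have no algorithm.

Section~2 collects the known facts that we use. The results are stated and
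discussed in section~3 and proved in section~4. Some questions that remain are
listed in section~5.

\section{Jack polynomials and angular integrals}

\subsection{Jack polynomials}
Let $\beta>0$. As in \cite{LV}, $J_\lambda(z;1/\beta)$ is the monic Jack
polynomial attached to the partition $\lambda$, and the parameter is omitted
when it equals $1/\beta$. We write $|\lambda|$ for the sum of the parts,
$l(\lambda)$ for their number and $\lambda'$ for the conjugate partition. The
following properties are found in \cite[Ch.~VI]{Mac} and \cite{St}.

The polynomial $J_\lambda$ is symmetric and homogeneous of degree $|\lambda|$,
and its coefficients are non-negative. Setting a variable to zero gives the
same polynomial in fewer variables. In $k$ variables it vanishes identically if
$l(\lambda)>k$, and otherwise
\begin{equation}\label{boost}
J_{(\lambda_1+1,\dots,\lambda_k+1)}=G_k\,J_\lambda,\qquad G_k=z_1z_2\cdots z_k .
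\end{equation}
For $l(\lambda)\le N$, its value at $1^N=(1,\dots,1)$ is
\begin{equation}\label{ones}
J_\lambda(1^N)=\prod_{1\le i<j\le N}
\frac{\Gamma\bigl(\lambda_i-\lambda_j+\beta(j-i+1)\bigr)\,\Gamma\bigl(\beta(j-i)\bigr)}
{\Gamma\bigl(\lambda_i-\lambda_j+\beta(j-i)\bigr)\,\Gamma\bigl(\beta(j-i+1)\bigr)} ,
\end{equation}
and we set
$\Omega_\lambda(z_1,\dots,z_N)=J_\lambda(z_1,\dots,z_N)/J_\lambda(1^N)$. The
couplings $\beta$ and $1/\beta$ are related by the dual Cauchy identity
\begin{equation}\label{cauchy}
\Pi(u,z)=\prod_{m,i}(1+u_mz_i)
=\sum_\lambda J_\lambda(z;1/\beta)\,J_{\lambda'}(u;\beta).
\end{equation}

\subsection{Creation operators}
Take variables $u_1,\dots,u_M$ and a coupling $\gamma>0$. With $K_{mj}$ the
exchange of $u_m$ and $u_j$, put
\begin{equation}\label{dunkl}
D_m=u_m\frac{\partial}{\partial u_m}
+\gamma\sum_{j\ne m}\frac{u_m}{u_m-u_j}\,(1-K_{mj}),
\end{equation}
and form the string
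\begin{equation}\label{string}
S(s)=(D_1+s)(D_2+s+\gamma)\cdots\bigl(D_M+s+(M-1)\gamma\bigr).
\end{equation}
The creation operator $B_M^+$ of \cite{LV} is the sum of the operators
$u_1\cdots u_M\,S(\gamma)$ over all choices of $M$ variables among a larger
set. It adds a column of length $M$ to a Jack polynomial with at most $M$ rows.
Iteration gives the Rodrigues formula, which at coupling $\beta$ and for
$l(\lambda)<N$ reads
\begin{equation}\label{rodrigues}
J_\lambda\ \propto\ (B_{N-1}^+)^{\lambda_{N-1}}\cdots
(B_2^+)^{\lambda_2-\lambda_3}(B_1^+)^{\lambda_1-\lambda_2}\cdot1 .
\end{equation}

We shall use the creation property in the following form. For $l(\kappa)\le M$
and every $s$,
\begin{equation}\label{eigen}
S(s)\,J_\kappa(u;1/\gamma)
=\prod_{m=1}^M\bigl(\kappa_m+s+(M-m)\gamma\bigr)\,J_\kappa(u;1/\gamma).
\end{equation}
For $s=\gamma$ this is the action of $B_M^+$ found in \cite[\S4.4]{LV}, with
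the remaining variables set to zero. It extends to $s=\gamma+1,\gamma+2,\dots$
by \eqref{boost} and the relation $D_mG_M=G_M(D_m+1)$, and then to all $s$
because both sides are polynomials in $s$.

\subsection{Angular integrals}
Let $C_\lambda$ be the positive multiples of the $J_\lambda$ for which
$\sum_{|\lambda|=n}C_\lambda(z)=(z_1+z_2+\cdots)^n$. For $x,b\in\R^N$, the
hypergeometric function ${}_0F_0$ of two arguments is
\begin{equation}\label{bessel}
I_N(x,b)=\sum_{l(\lambda)\le N}
\frac{C_\lambda(x)\,C_\lambda(b)}{|\lambda|!\;C_\lambda(1^N)}
=\sum_{l(\lambda)\le N}\frac{C_\lambda(b)}{|\lambda|!}\,\Omega_\lambda(x).
\end{equation}
The series converges absolutely and locally uniformly, since
$|\Omega_\lambda(x)|\le\|x\|_\infty^{|\lambda|}$. It is symmetric under the
exchange of $x$ and $b$, and it satisfies \cite{BF,OO}
\begin{equation}\label{shift}
I_N(x,b+t1^N)=e^{t(x_1+\dots+x_N)}\,I_N(x,b).
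\end{equation}
For $\beta=1/2,1,2$ it is the HCIZ integral
\begin{equation}
I_N(x,b)=\int\exp\bigl(\operatorname{Re}\operatorname{tr}\,b\,UxU^*\bigr)\,dU
\end{equation}
over $O(N)$, $U(N)$ or $Sp(N)$, where $x$ and $b$ are read as diagonal
matrices. Our $\beta$ is thus half of the Dyson index.

\subsection{Convex bodies}\label{bodies}
A convex body will be given by a rational inscribed ball, a rational
circumscribed ball and a weak membership test, that is, a test which may err
within a prescribed distance of the boundary. Two theorems on such bodies are
needed. In both, the time is polynomial in the dimension, in the encoding
length of the two balls and in the parameter indicated.
\begin{enumerate}
\item[(i)] A linear function can be minimized over the body to within $\delta$;
the parameter is $\log(1/\delta)$ \cite[\S4.3]{GLS}.
\item[(ii)] A randomized algorithm finds the volume to within a factor
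$1\pm\epsilon$ with probability at least $3/4$; the parameter is $1/\epsilon$
\cite{DFK}. If exact real arithmetic is allowed, one can likewise draw a point
whose law is within total variation distance $\epsilon$ of the uniform law
\cite{KLS}.
\end{enumerate}

\section{Randomized solution}

\subsection{Lifting operators}
Let $x\in\R^k$ with $k\ge2$. Let $w=(w_1,\dots,w_k)$ be a random point of the
simplex $\sum w_i=1$, $w_i>0$, with the Dirichlet density proportional to
$\prod w_i^{\beta-1}$. Define $y_1\ge\dots\ge y_{k-1}$ by
\begin{equation}\label{roots}
\prod_{j=1}^{k-1}(t-y_j)=\sum_{i=1}^kw_i\prod_{l\ne i}(t-x_l).
\end{equation}
These roots are real and interlace the $x_i$. The operator
\begin{equation}
(\Lambda_kf)(x)=\E\,f(y)
\end{equation}
lifts symmetric functions of $k-1$ variables to symmetric functions of $k$
variables. In terms of it, \eqref{rodrigues} takes the form
\begin{equation}\label{liftJ}
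\Omega_\lambda=G_N^{\lambda_N}\,\Lambda_N\,G_{N-1}^{\lambda_{N-1}-\lambda_N}
\,\Lambda_{N-1}\cdots G_2^{\lambda_2-\lambda_3}\,\Lambda_2\,
G_1^{\lambda_1-\lambda_2}\cdot1 .
\end{equation}
Each power of a creation operator has become a single multiplication, so that
the length of the string no longer depends on $\lambda$. With
$E_k=\exp(z_1+\dots+z_k)$, one has similarly
\begin{equation}\label{liftI}
I_N(\,\cdot\,,b)=E_N^{b_N}\,\Lambda_N\,E_{N-1}^{b_{N-1}-b_N}\,\Lambda_{N-1}
\cdots\Lambda_2\,E_1^{b_1-b_2}\cdot1 .
\end{equation}
These two representations are known \cite{OO,KMS,GK}. They will be derived in
subsection~\ref{sslift} from the string \eqref{string}.

To write them as integrals, say that $x\succ y$ if
$x_1>y_1>x_2>\dots>y_{k-1}>x_k$. For such a pair let
\begin{equation}\label{C}
\mathcal C(x,y)=\frac{\Delta(x)\,\Delta(y)}{\prod_{i,j}|x_i-y_j|},
\qquad\Delta(x)=\prod_{i<j}(x_i-x_j).
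\end{equation}
For $x_1>\dots>x_N$, let $\mathcal P_x$ be the set of patterns
\begin{equation}
\by=(y^{(1)},\dots,y^{(N-1)}),\qquad
x=y^{(N)}\succ y^{(N-1)}\succ\dots\succ y^{(1)} .
\end{equation}
It is an open polytope of dimension $d=N(N-1)/2$. Put
\begin{equation}\label{V}
V(\by)=(\beta-1)\sum_{k=2}^N\log\mathcal C\bigl(y^{(k)},y^{(k-1)}\bigr)-T(\by),
\end{equation}
where $T$ is one of the two functions
\begin{subequations}\label{T}
\begin{align}
T_\lambda(\by)&=\sum_{k=1}^N(\lambda_k-\lambda_{k+1})\sum_{i=1}^k\log y_i^{(k)},
\\
T_b(\by)&=\sum_{k=1}^N(b_k-b_{k+1})\sum_{i=1}^ky_i^{(k)} .
\end{align}
\end{subequations}
Here $\lambda_{N+1}=b_{N+1}=0$, and $x_N>0$ is assumed in the first case. Then
$\Omega_\lambda(x)$ and $I_N(x,b)$ are equal, for the respective choices of
$T$, to
\begin{equation}\label{integral}
\Delta(x)^{-\beta}\,\prod_{k=2}^N\frac{\Gamma(k\beta)}{\Gamma(\beta)^k}
\int_{\mathcal P_x}e^{-V(\by)}\,d\by .
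\end{equation}

\subsection{Main results}

\begin{theorem}\label{thconvex}
If $\beta\ge1$, the function $V$ is convex on $\mathcal P_x$, for both choices
of $T$. It is in fact jointly convex in $(x,\by)$.
\end{theorem}

\begin{theorem}\label{thalg}
There is a randomized algorithm with the following properties. Its input
consists of rational numbers $\beta\ge1$ and $0<\epsilon<1$, together with
either
\begin{enumerate}
\item[(a)] a partition $\lambda$ and a non-negative rational vector
$x=(x_1,\dots,x_N)$, or
\item[(b)] two rational vectors $x,b\in\R^N$,
\end{enumerate}
all numbers being written in binary. Let $F$ be $J_\lambda(x;1/\beta)$ in case
\textup{(a)} and $I_N(x,b)$ in case \textup{(b)}. If $F=0$, the algorithm says
so. Otherwise it returns a rational number $L$ such that
\begin{equation}
|L-\log F|\le\epsilon
\end{equation}
with probability at least $3/4$. Its running time is polynomial in the length
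of the input and in $1/\epsilon$.
\end{theorem}

The logarithm is returned because $F$ itself may have exponentially many
digits. Taking the median of several runs makes the probability of failure
exponentially small. At $\beta=2$ we can also sample the matrix ensemble.

\begin{corollary}\label{corsample}
Let $x,b\in\R^N$ be rational, with the $x_i$ distinct. On the set of
quaternionic Hermitian matrices $X$ with eigenvalues $x_1,\dots,x_N$, consider
the probability law whose density with respect to the invariant measure is
proportional to $\exp\sum_kb_kX_{kk}$. If exact real arithmetic and exact
diagonalization are allowed, a matrix whose law is within total variation
distance $\epsilon$ of this one can be drawn in time polynomial in the length
of the input and in $1/\epsilon$.
\end{corollary}

\subsection{Remarks}

\subsubsection{} For $\beta=1$ the first term of \eqref{V} is absent, and the
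weight in case (b) is the exponential of a linear function. This is the fact on
which Leake, McSwiggen and Vishnoi \cite{LMV} base their sampler for $U(N)$,
and the plan of working on the polytope of patterns is theirs.

For $\beta>1$, convexity cannot be read off factor by factor. Every
intermediate row of the pattern enters $e^{-V}$ through
$\Delta(y^{(k)})^{2-2\beta}$, which is log-\emph{convex}. What has to be shown
is that the repulsion between neighbouring rows always outweighs this
attraction inside the rows. The interlacing inequalities are essential for
that.

\subsubsection{} Here is the smallest example. For $N=2$ a pattern is one
number $y\in(x_2,x_1)$, and
\begin{equation}
\mathcal C(x,y)=\frac1{x_1-y}+\frac1{y-x_2}
\end{equation}
is a sum of two log-convex functions. Formula \eqref{integral} becomes
\begin{multline}
\Omega_\lambda(x_1,x_2)=\frac{\Gamma(2\beta)}{\Gamma(\beta)^2}\,
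\frac{(x_1x_2)^{\lambda_2}}{(x_1-x_2)^{2\beta-1}}\\
\times\int_{x_2}^{x_1}y^{\lambda_1-\lambda_2}
\bigl[(x_1-y)(y-x_2)\bigr]^{\beta-1}dy .
\end{multline}
If $\beta<1$ the integrand tends to infinity at both ends of the interval and
is not log-concave. The hypothesis of Theorem~\ref{thconvex} therefore cannot
be weakened.

\subsubsection{} By Pr\'ekopa's theorem \cite{Pre}, linear images of
log-concave measures are log-concave. The differences
$\xi_k=\sum_iy_i^{(k)}-\sum_iy_i^{(k-1)}$ are linear in the pattern, and in the
matrix cases they are the diagonal entries of $UxU^*$. Their joint law is thus
log-concave for all $\beta\ge1$, and in particular for quaternionic matrices.

\section{Proofs}

\subsection{Outline}
The argument rests on three propositions. The first identifies the lifting
operator with a string of Dunkl operators.

\begin{proposition}\label{plift}
For $\beta>0$, $l(\lambda)\le k-1$ and $x\in\R^k$,
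\begin{equation}\label{OO}
\bigl(\Lambda_k\Omega_\lambda\bigr)(x)=\Omega_\lambda(x),
\end{equation}
where $\Omega_\lambda$ has $k-1$ variables on the left and $k$ on the right.
Formulas \eqref{liftJ}, \eqref{liftI} and \eqref{integral} hold.
\end{proposition}

The second is a variational formula for $\mathcal C$. For $x\succ y$, define a
$k\times k$ matrix $A$ by
\begin{equation}\label{A}
A_{ij}=\frac1{(x_i-y_j)^2}\quad(j<k),\qquad A_{ik}=1 .
\end{equation}

\begin{proposition}\label{pvar}
With the convention that the terms with $Q_{ij}=0$ vanish,
\begin{equation}\label{var}
2\log\mathcal C(x,y)=\max_Q\ \sum_{i,j=1}^kQ_{ij}\log\frac{A_{ij}}{Q_{ij}},
\end{equation}
where $Q$ runs over the doubly stochastic $k\times k$ matrices.
\end{proposition}

Theorem~\ref{thconvex} follows at once. The pairs with $x\succ y$ form a convex
set, and on this set each $x_i-y_j$ has a constant sign. Hence each
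$\log A_{ij}$ is convex, and \eqref{var} exhibits $\log\mathcal C$ as a maximum
of convex functions. Moreover $T_b$ is linear, and $T_\lambda$ is concave
because $\lambda_k\ge\lambda_{k+1}$.

The third proposition is a version of the known integration of log-concave
functions \cite{LoV}. We include a proof so that the dependence on the number
of digits can be checked.

\begin{proposition}\label{pint}
Let $K\subset\R^d$ be a polytope given by rational inequalities, and suppose
that rational $c,r,R$ are given such that $K$ lies between the balls of centre
$c$ and radii $r$ and $R$. Let $V$ be convex on $K$, with a given rational
Lipschitz constant $\ell\ge1$, and computable at rational points to $p$ binary
places in time polynomial in $p$ and the sizes of the data. Then
$\log\int_Ke^{-V}$ can be found to within $\epsilon$, with probability at least
$3/4$, in time polynomial in the encoding length of $K,c,r,R,\ell$ and in
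$1/\epsilon$.
\end{proposition}

These propositions are proved in the next three subsections. They are combined
in subsection~\ref{ssalg} to give Theorem~\ref{thalg}, and
Corollary~\ref{corsample} is proved last.

\subsection{Proof of Proposition~\ref{plift}}\label{sslift}
Fix $x\in\R^k$, and take the Dunkl operators \eqref{dunkl} in auxiliary
variables $u_1,\dots,u_M$ at the dual coupling $\gamma=1/\beta$. Let
$g_1,\dots,g_k$ be independent random variables with density
$g^{\beta-1}e^{-g}/\Gamma(\beta)$ on $g>0$, and write
\begin{equation}
r_{mi}=\frac1{1+u_mx_i},\qquad L_m=\sum_{i=1}^kg_i\,r_{mi} .
\end{equation}

\begin{lemma}\label{lgamma}
For $s=-k-(M-1)\gamma$,
\begin{equation}\label{gamma}
(-1)^M\,S(s)\,\Pi(u,x)=\gamma^M\,\Pi(u,x)\;\E\bigl[L_1L_2\cdots L_M\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Put $F_m=\gamma^{M-m+1}\E[L_m\cdots L_M]$ and $F_{M+1}=1$. The factors of
$S(s)$ act in the order $m=M,\dots,1$, so it is enough to show that
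\begin{equation}\label{step}
\bigl(k+(M-m)\gamma-D_m\bigr)\,\Pi F_{m+1}=\Pi F_m .
\end{equation}
Let $Z=L_{m+1}\cdots L_M$, so that $F_{m+1}=\gamma^{M-m}\E Z$. The kernel $\Pi$
is symmetric in $u$, and $Z$ does not contain $u_1,\dots,u_m$. Hence the
derivative in $D_m$ acts on $\Pi$ only, and only the exchanges with $j>m$
contribute.

Since $u_m\partial\Pi/\partial u_m=\Pi\sum_i(1-r_{mi})$, the operator
$k-u_m\partial/\partial u_m$ multiplies by $\sum_ir_{mi}$. For $j>m$ we have
\begin{equation}
\frac{u_m}{u_m-u_j}\,(r_{ji}-r_{mi})=(1-r_{mi})\,r_{ji} .
\end{equation}
The operator $1-\frac{u_m}{u_m-u_j}(1-K_{mj})$ therefore replaces the factor
$L_j$ of $Z$ by $\sum_ig_ir_{mi}r_{ji}$. There are $M-m$ such indices $j$, and
their constant terms account for $(M-m)\gamma$. The left-hand side of
\eqref{step} is thus
\begin{equation}\label{mid}
\gamma^{M-m}\,\Pi\sum_{i=1}^kr_{mi}\;
\E\Bigl[Z+\gamma\,g_i\frac{\partial Z}{\partial g_i}\Bigr].
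\end{equation}
An integration by parts gives
$\E[g_iZ]=\E[\beta Z+g_i\,\partial Z/\partial g_i]$. As $\beta\gamma=1$, the
expectation in \eqref{mid} is $\gamma\,\E[g_iZ]$, and \eqref{mid} equals
$\gamma^{M-m+1}\Pi\,\E[L_mZ]=\Pi F_m$.
\end{proof}

The sum $\sigma=\sum g_i$ is independent of the vector $w=g/\sigma$, which has
the Dirichlet law. Formula \eqref{roots} gives
$\prod_j(1+u_my_j)=\bigl(\sum_iw_ir_{mi}\bigr)\prod_i(1+u_mx_i)$. The
right-hand side of \eqref{gamma} is consequently
$\gamma^M\,\E[\sigma^M]\;\E\,\Pi(u,y)$.

Now expand both kernels by \eqref{cauchy} and apply \eqref{eigen} on the left.
Take $M\ge\lambda_1$ and compare the coefficients of $J_{\lambda'}(u;\beta)$.
We obtain
\begin{equation}
\E\,J_\lambda(y)=\tau_\lambda\,J_\lambda(x),
\end{equation}
with a constant $\tau_\lambda$ that does not depend on $x$. If $x=1^k$ then
$y=1^{k-1}$, whence $\tau_\lambda=J_\lambda(1^{k-1})/J_\lambda(1^k)$. This is
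\eqref{OO}.

Formula \eqref{liftJ} results from using \eqref{boost} and \eqref{OO}
alternately. For \eqref{liftI}, first bring $b_N$ to zero by \eqref{shift}.
Only partitions with $l(\lambda)\le N-1$ then remain in \eqref{bessel}, and
\eqref{OO}, applied term by term, gives
\begin{equation}
I_N(\,\cdot\,,b)=E_N^{b_N}\,\Lambda_N\,
I_{N-1}\bigl(\,\cdot\,,(b_1-b_N,\dots,b_{N-1}-b_N)\bigr).
\end{equation}
Iterating this relation yields \eqref{liftI}.

It remains to find the density of $y$, which is the classical one of Dixon and
Anderson \cite{And}. Let $x_1>\dots>x_k$. Evaluating \eqref{roots} at $x_i$
gives
\begin{equation}\label{w}
w_i=\frac{\prod_j(x_i-y_j)}{\prod_{l\ne i}(x_i-x_l)},\qquad
\prod_{i=1}^kw_i=\frac{\prod_{i,j}|x_i-y_j|}{\Delta(x)^2},
\end{equation}
and $y\mapsto w$ is a bijection from the set of $y\prec x$ onto the open
simplex. The map from $y$ to the coefficients of the polynomial \eqref{roots}
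has Jacobian $\Delta(y)$ in absolute value. The map from these coefficients to
$(w_1,\dots,w_{k-1})$ is affine, with Jacobian $1/\Delta(x)$ in absolute value.
The density of $y$ is therefore
\begin{equation}
\frac{\Gamma(k\beta)}{\Gamma(\beta)^k}\Bigl(\prod_iw_i\Bigr)^{\beta-1}
\frac{\Delta(y)}{\Delta(x)}
=\frac{\Gamma(k\beta)}{\Gamma(\beta)^k}\;\mathcal C(x,y)^{1-\beta}\,
\frac{\Delta(y)^\beta}{\Delta(x)^\beta}.
\end{equation}
In the product over $k=2,\dots,N$ the last ratios telescope, and
\eqref{integral} follows. This proves Proposition~\ref{plift}.

\subsection{Proof of Proposition~\ref{pvar}}
We shall rescale the rows and columns of $A$ explicitly so as to make it doubly
stochastic. The passage from such a rescaling to a variational formula is a
standard device in the theory of matrix scaling \cite{LSW,Gur}.

The function $f(t)=\prod_j(t-y_j)/\prod_i(t-x_i)$ and its reciprocal have the
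partial fraction expansions
\begin{equation}\label{partial}
f(t)=\sum_{i=1}^k\frac{w_i}{t-x_i},\qquad
\frac1{f(t)}=t-a-\sum_{j=1}^{k-1}\frac{\rho_j}{t-y_j}.
\end{equation}
Here $a$ is a constant, the $w_i$ are given by \eqref{w} and have sum $1$, and
\begin{equation}\label{rho}
\rho_j=-\frac{\prod_i(y_j-x_i)}{\prod_{l\ne j}(y_j-y_l)} .
\end{equation}
In $w_i$, the numerator and the denominator both have $i-1$ negative factors.
In \eqref{rho} they have $j$ and $j-1$ negative factors. All the $w_i$ and
$\rho_j$ are thus positive; this is where interlacing is used.

The expansions \eqref{partial} show that $f'(y_j)=-1/\rho_j$ and
$(1/f)'(x_i)=1/w_i$. Computing the same two derivatives term by term, we find
\begin{equation}\label{sums}
\sum_{i=1}^k\frac{w_i}{(x_i-y_j)^2}=\frac1{\rho_j},\qquad
1+\sum_{j=1}^{k-1}\frac{\rho_j}{(x_i-y_j)^2}=\frac1{w_i}.
\end{equation}
Set $\rho_k=1$. Then \eqref{sums} and $\sum w_i=1$ say precisely that
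\begin{equation}
P_{ij}=w_i\,A_{ij}\,\rho_j
\end{equation}
is doubly stochastic. Furthermore
$\prod_j\rho_j=\prod_{i,j}|x_i-y_j|/\Delta(y)^2$, so that by \eqref{w}
\begin{equation}
\prod_iw_i\prod_j\rho_j=\mathcal C(x,y)^{-2}.
\end{equation}

Let $Q$ be any doubly stochastic matrix. Since its row and column sums are $1$,
\begin{equation}
\begin{split}
\sum_{i,j}Q_{ij}\log\frac{A_{ij}}{Q_{ij}}
&=\sum_{i,j}Q_{ij}\log\frac{P_{ij}}{Q_{ij}}-\sum_i\log w_i-\sum_j\log\rho_j\\
&=\sum_{i,j}Q_{ij}\log\frac{P_{ij}}{Q_{ij}}+2\log\mathcal C(x,y).
\end{split}
\end{equation}
By the inequality $\log t\le t-1$, the last sum is at most
$\sum_{i,j}(P_{ij}-Q_{ij})=0$. It vanishes for $Q=P$. This proves
Proposition~\ref{pvar}, and with it Theorem~\ref{thconvex}.

\subsection{Proof of Proposition~\ref{pint}}\label{ssint}
Apply statement (i) of subsection~\ref{bodies} to the epigraph of $V$, cut off
above the maximum of $V$. If necessary, move the resulting point slightly
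toward $c$, so that it lies in $K$. We obtain a rational point $y^*\in K$ and a
rational number $V_0$ such that $W=V-V_0$ satisfies
\begin{equation}
W\ge0\ \text{ on }K,\qquad W(y^*)\le1 .
\end{equation}
Let $\langle\,\cdot\,\rangle$ denote the mean with respect to the probability
measure on $K$ proportional to $e^{-W}$.

\begin{lemma}\label{lmoment}
$\langle W^2\rangle\le(2d+4)^2+4$.
\end{lemma}

\begin{proof}
The map $y\mapsto(y+y^*)/2$ sends $K$ into itself. By convexity,
\begin{equation}
\int_Ke^{-W}\ge2^{-d}\int_Ke^{-W((y+y^*)/2)}\,dy
\ge2^{-d}e^{-1/2}\int_Ke^{-W/2}.
\end{equation}
Hence $\langle e^{W/2}\rangle\le e^{d+1}$, and $W$ exceeds $2d+2+t$ with
probability at most $e^{-t/2}$. It follows that
\begin{equation}
\langle W^2\rangle\le(2d+2)^2+\int_0^\infty2(2d+2+t)\,e^{-t/2}\,dt
=(2d+4)^2+4 .\qedhere
\end{equation}
\end{proof}

Take $q=\bigl\lceil4\bigl((2d+4)^2+4\bigr)/\epsilon\bigr\rceil$ and consider
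the convex body
\begin{equation}\label{body}
\widehat K=\Bigl\{(y,\zeta)\in K\times[0,\infty)^q:\
W(y)+\sum_{i=1}^q\zeta_i\le q\Bigr\}.
\end{equation}
Its fibres over $K$ are simplices, so that
\begin{equation}
\vol\widehat K=\frac{q^q}{q!}\int_K\Bigl(1-\frac Wq\Bigr)_+^q .
\end{equation}
For $t\ge0$ one has
\begin{equation}
e^{-t}\Bigl(1-\frac{t^2}q\Bigr)\le\Bigl(1-\frac tq\Bigr)_+^q\le e^{-t}.
\end{equation}
Indeed, the left inequality is trivial for $t>q$, and for $t\le q$ it follows
from $e^t(1-t/q)^q\ge(1-t^2/q^2)^q\ge1-t^2/q$. Lemma~\ref{lmoment} now gives
\begin{equation}\label{sandwich}
\Bigl(1-\frac\epsilon4\Bigr)\int_Ke^{-W}\le\frac{q!}{q^q}\vol\widehat K
\le\int_Ke^{-W}.
\end{equation}

We check that $\widehat K$ is presented as subsection~\ref{bodies} requires. It
is contained in $K\times[0,q]^q$. Let $\theta=\min\{1,1/(2\ell R)\}$ and
$K_1=(1-\theta)y^*+\theta K$. This subset of $K$ contains a known ball of
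radius $\theta r$. All its points are within $1/\ell$ of $y^*$, so $W\le2$ on
it. Hence $\widehat K$ contains $K_1\times[0,1/2]^q$, and with it a known ball.

For the membership test, check the linear inequalities exactly and evaluate
$\phi=W(y)+\sum\zeta_i-q$ approximately. The function $\phi$ is convex and is
at most $-1$ at the centre of the inscribed ball. A point that satisfies the
linear inequalities and has $\phi\le\delta$ can therefore be brought into
$\widehat K$ by moving it a fraction $\delta$ of the way to that centre. A
point with $\phi\ge-\delta$ leaves $\widehat K$ when $\zeta_1$ is increased by
$2\delta$. The test thus errs only near the boundary.

By statement (ii), we can find $\vol\widehat K$ to within a factor
$1\pm\epsilon/8$ in the stated time. Together with \eqref{sandwich} and the
value of $V_0$, this proves Proposition~\ref{pint}.

\subsection{The algorithm}\label{ssalg}
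We shall make a fixed number of approximations, each of which changes $\log F$
by $O(\epsilon)$ with an absolute constant. It suffices to divide $\epsilon$ by
a constant at the outset. A quantity will be called \emph{moderate} if we can
compute an upper bound for it whose number of digits is polynomial in the
length of the input.

\subsubsection{Separating the arguments.}
In case (a), discard the variables that vanish. Then $F=0$ exactly when
$l(\lambda)$ exceeds the number of remaining variables, which we again call
$N$. The cases $N\le1$ and $|\lambda|=0$ are immediate. Otherwise arrange that
$x_1\ge\dots\ge x_N>0$, and multiply $x_i$ by
$1+(N-i)\epsilon/(N|\lambda|)$. The arguments become distinct. Since
$J_\lambda$ is homogeneous with non-negative coefficients, $F$ is multiplied by
a number between $1$ and $e^\epsilon$.

In case (b) we may again assume $N\ge2$. Exchange the roles of $x$ and $b$ in
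\eqref{liftI}. This expresses $I_N(x,b)$ as the mean of $\exp\sum_kx_k\xi_k$,
where $\xi_k$ is the difference between the sums of rows $k$ and $k-1$ of a
random pattern with top row $b$. By \eqref{roots}, $\xi_k$ is a convex
combination of the entries of row $k$, so $|\xi_k|\le\|b\|_\infty$. Therefore
\begin{equation}
\bigl|\log I_N(x,b)-\log I_N(\tilde x,b)\bigr|
\le N\,\|b\|_\infty\,\|x-\tilde x\|_\infty .
\end{equation}
Order the $x_i$ decreasingly and add $(N-i)\epsilon/(N^2(1+\|b\|_\infty))$ to
$x_i$. This makes them distinct at the cost of an error at most $\epsilon$.

In both cases we now have $x_1>\dots>x_N$, and the reciprocal of
$\delta=\min_i(x_i-x_{i+1})$ is moderate. In case (a), $1/x_N$ is moderate as
well.

\subsubsection{Leaving out the boundary.}
Let $\by_0$ be the pattern in which each entry is the mean of its two
neighbours in the row above. Consecutive entries in a row of $\by_0$ differ by
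at least $\delta$, and entries of adjacent rows differ by at least $\delta/2$.
So $\mathcal P_x$ contains the ball of radius $\delta/8$ about $\by_0$, and
$|V(\by_0)|$ is moderate.

Choosing for $Q$ in \eqref{var} the identity matrix, we find
\begin{equation}
\log\mathcal C\bigl(y^{(k)},y^{(k-1)}\bigr)\ge-(k-1)\log(x_1-x_N).
\end{equation}
All the entries of a pattern lie in $[x_N,x_1]$, so $|T|$ is moderate on
$\mathcal P_x$. Since $\beta\ge1$, we can compute a moderate rational number
$H\ge\max\{1,\,V(\by_0)-\inf V\}$. Put
\begin{equation}
\eta=\frac{\epsilon}{2(d+H)},\qquad
K=(1-\eta)\overline{\mathcal P_x}+\eta\,\by_0 .
\end{equation}
Theorem~\ref{thconvex} gives
$V\bigl((1-\eta)\by+\eta\by_0\bigr)\le V(\by)+\eta H$ on $\mathcal P_x$. Hence
\begin{equation}\label{shrink}
\int_{\mathcal P_x}e^{-V}\ \ge\ \int_Ke^{-V}\ \ge\
(1-\eta)^de^{-\eta H}\int_{\mathcal P_x}e^{-V}\ \ge\
\Bigl(1-\frac\epsilon2\Bigr)\int_{\mathcal P_x}e^{-V}.
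\end{equation}

Each difference that occurs in \eqref{V} is an affine function of constant sign
on $\mathcal P_x$. On $K$ it is therefore at least $\eta\delta/2$ in absolute
value. It follows that $V$ has a moderate Lipschitz constant on $K$. Being a
rational combination of $O(N^3)$ logarithms and linear terms, it can be
evaluated to any precision in polynomial time. The polytope $K$ contains the
ball of radius $\delta/16$ about $\by_0$, and it lies in the ball of radius
$d(x_1-x_N)$. Proposition~\ref{pint} thus applies and gives
$\log\int_Ke^{-V}$ to within $\epsilon$.

\subsubsection{The constants.}
To pass from this number to $\log F$ we use \eqref{shrink}, \eqref{integral}
and, in case (a), \eqref{ones}. Besides $\beta\log\Delta(x)$, these involve
$O(N^2)$ values of $\log\Gamma$ at rational points $t\ge1$. Each value is
needed to within $\epsilon/N^2$. Shift $t$ upward by $\lceil N^2/\epsilon\rceil$
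with the functional equation and use Stirling's formula, whose error at $t$ is
less than $1/(12t)$. This takes polynomial time, and the proof of
Theorem~\ref{thalg} is complete.

\subsection{Proof of Corollary~\ref{corsample}}
Take $\beta=2$ and order the $x_i$ decreasingly. Let $X_k$ be the upper left
$k\times k$ corner of $X$ and $y^{(k)}$ its spectrum. Under the invariant
measure, and given the spectra of $X_k,\dots,X_N$, the matrix $X_k$ is
uniformly distributed on its conjugacy class, and $y^{(k-1)}$ is obtained from
$y^{(k)}$ by \eqref{roots} \cite{Ner}. We also have
$\sum_kb_kX_{kk}=T_b(\by)$. Under the law of the corollary, the pattern
therefore has density proportional to $e^{-V}$, and the conditional law of $X$
given the pattern is the same as under the invariant measure.

Draw a nearly uniform point of the body \eqref{body}, built on the polytope $K$
of subsection~\ref{ssalg}, and keep its first component. For a uniform point,
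this component has a density proportional to $(1-W/q)_+^q$ on $K$. That
function is at most $e^{-W}$ everywhere, and by \eqref{sandwich} and
\eqref{shrink} it carries all but a fraction $O(\epsilon)$ of the mass of
$e^{-W}$ on $\mathcal P_x$. The pattern obtained thus has the required law up
to $O(\epsilon)$ in total variation.

The matrix is now rebuilt one corner at a time, as is done in \cite{LMV} for
$U(N)$. Suppose that $X_{k-1}$ is known, and let $e_1,\dots,e_{k-1}$ be its
unit eigenvectors. Write the new column above the diagonal as $\sum_je_jv_j$,
with quaternions $v_j$. The quotient of the characteristic polynomials of $X_k$
and $X_{k-1}$ is
\begin{equation}
t-X_{kk}-\sum_j\frac{|v_j|^2}{t-y_j^{(k-1)}} .
\end{equation}
Comparison with \eqref{partial} shows that the pattern determines $X_{kk}=a$
and $|v_j|^2=\rho_j$. The conditional law of $X_k$ is invariant under the
centralizer $Sp(1)^{k-1}$ of $X_{k-1}$, so the unit quaternions $v_j/|v_j|$ are
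independent and uniform. Drawing them for $k=2,\dots,N$ produces $X$ with the
correct conditional law, which proves the corollary.

\section{Conclusion}

Exact formulas for Jack polynomials are usually sought in the hope of imitating
the determinants of the free-fermion point. We have seen that for numerical
purposes a weaker structure is enough. Once the creation operators are written
as averages, the whole string is the integral of a log-concave function
whenever $\beta\ge1$, and this gives polynomial-time approximation of the Jack
polynomials and of the HCIZ integrals.

The range $0<\beta<1$ remains open, and it contains the orthogonal group.
Proposition~\ref{pvar} holds there too, but it now shows that the weight of the
patterns is log-convex when $T=0$. An algorithm for the real zonal polynomials
will need another reason for the rapid mixing of random walks on
$\mathcal P_x$.

Our method also relies on positivity, and it says nothing about arguments on
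the unit circle, where the Calogero--Sutherland wave functions oscillate.
Finally, the Macdonald polynomials have creation operators and a sum over
interlacing patterns of their own. It would be interesting to know whether
\eqref{var} has a discrete counterpart that leads to an approximation scheme
for them.

\end{document}
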